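\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\ba}{\bar\alpha}
\newcommand{\cm}{c_{\min}}
\newcommand{\one}{\mathbf{1}}

\title{\bf Balanced growth paths for the Lucas--Moll mean-field game with L\'evy innovations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Porretta and Rossi proved that the Lucas--Moll model of knowledge diffusion with Brownian innovations has a critical balanced growth path, and further paths in a range of growth rates separated from the critical one. We extend their theorem to innovations driven by a general nondegenerate L\'evy process and to merely continuous learning technologies, and we strengthen its conclusions. We find the necessary and sufficient condition for balanced growth to be possible, and the exact set of growth rates attained as the discount rate varies. For a fixed discount rate, we show that every rate between the largest critical one and the necessary upper bound occurs, which fills the gap in their theorem.

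We then prove that uniqueness of the critical path is false in this generality. With downward jumps of a single size, the set of growth rates can be disconnected, and the number of critical growth rates can be arbitrarily large.
\end{abstract}

\tableofcontents

\section{Introduction}

In the growth model of Lucas and Moll \cite{LM}, each agent devotes a fraction $s\in[0,1]$ of her time to searching for ideas, and produces $(1-s)e^x$ in the remaining time. Here $x$ is the logarithm of her productivity. At rate $\alpha(s)$ she meets a random agent, whose productivity she adopts if it exceeds her own. She chooses $s$ so as to maximize her expected production, discounted at rate $\rho$.

Between meetings, $x$ changes through individual innovation. Following \cite{ABLLM}, the mathematical literature represents innovation by a Brownian motion. Many growth models use jumps instead, such as the steps of a quality ladder \cite{BBH,KLZ}. We cover both by letting innovation be a L\'evy process $\xi$, with generator
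\[
\cL g=\kappa^2g''+bg'+\int_\R\big(g(x+y)-g(x)-yg'(x)\one_{|y|\le1}\big)J(dy)
\]
and Laplace exponent $\psi(\lambda):=\log\E e^{\lambda\xi_1}\in(-\infty,+\infty]$. The value function $v$ and the distribution $f$ of the agents then solve the mean-field game system
\begin{equation}\label{system}
\begin{cases}
\displaystyle-\partial_tv-\cL v+\rho v=\max_{s\in[0,1]}\Big\{(1-s)e^x+\alpha(s)\int_x^{\infty}[v(y)-v(x)]f(dy)\Big\},\\[3mm]
\displaystyle\partial_tf-\cL^*f=f\int_{-\infty}^x\alpha(s^*)f(dy)-\alpha(s^*)f\int_x^{\infty}f(dy),
\end{cases}
\end{equation}
where $s^*$ attains the maximum and $\cL^*$ is the generator of $-\xi$. A \emph{balanced growth path} (BGP) with growth rate $c$ is a solution of the form
\begin{equation}\label{ansatz}
f=\vp(x-ct),\qquad v=e^{ct}\nu(x-ct),\qquad s^*=\sigma(x-ct).
\end{equation}
We call it \emph{critical} if it moves at the minimal KPP speed associated with its own meeting rate:
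\begin{equation}\label{crit}
c=\cm(I):=\inf_{\lambda>0}\frac{\psi(\lambda)+I}{\lambda},\qquad I:=\int_\R\alpha(\sigma)\,d\vp .
\end{equation}
For $\cL=\kappa^2\partial_{xx}$ this is the relation $c=2\kappa\sqrt I$ conjectured in \cite{ABLLM}.

The reference result in the Brownian case is due to Porretta and Rossi \cite{PR}. They assume that $\alpha$ is increasing, strictly concave and $C^2$ on $(0,1]$, with
\begin{equation}\label{PRhyp}
\alpha(0)=0,\qquad\alpha'(0^+)=+\infty,\qquad\alpha'(1)>0,\qquad \alpha(1)>\kappa^2 .
\end{equation}
Their main theorem has three parts. Every BGP satisfies $2\kappa^2<c<\alpha(1)+\kappa^2$ and $c<\rho$. If $\rho\ge2\kappa\sqrt{\alpha(1)}$, there is a critical BGP, with $c<2\kappa\sqrt{\alpha(1)}$. Every $c<\rho$ in $[2\kappa\sqrt{\alpha(1)},\alpha(1)+\kappa^2)$ is a growth rate.

A critical BGP was obtained independently by Papanicolaou, Ryzhik and Velcheva \cite{PRV}, for $\alpha(s)=\alpha_1\sqrt s$ with $\alpha_1$ and $\rho$ large. The model without noise is studied in \cite{BLW}, and the regime $\alpha(1)<\kappa^2$ in \cite{BNRR}. The authors of \cite{BNRR,PRV} expect the wave speeds to form an interval, and \cite{BNRR} points out the gap between the critical speed and $2\kappa\sqrt{\alpha(1)}$.

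We assume only that $\alpha$ is continuous and not maximal at $0$, and that $\xi$ is nondegenerate in a weak sense, with $\psi(1)<\infty$. In particular $\kappa$ may vanish. Writing $\ba:=\max\alpha$, we prove the following.
\begin{itemize}
\item A BGP exists for some discount rate if and only if $\ba>\psi'(1)-\psi(1)$. In that case a critical BGP exists for every $\rho$ above a threshold which is strictly smaller than $\cm(\ba)$.
\item For such $\rho$, every number from the largest critical rate up to, but excluding, $\min\{\rho,\ba+\psi(1)\}$ is a growth rate. As $\rho$ varies, the growth rates fill exactly an explicit open interval.
\item In the presence of jumps, the critical rate need not be unique and the growth rates need not form an interval, even when $\alpha$ satisfies all the hypotheses of \cite{PR}.
\end{itemize}

The construction in \cite{PR} freezes the strategy as a function of $x$. This leads to a nonlocal equation without comparison principle, which is analyzed by ODE methods that are not available for jump processes. We freeze the strategy as a function of the agent's \emph{rank}. The reaction term then becomes local, as was observed in \cite{BNRR} for the strategy equal to the rank. Monotone rank-based strategies form a compact convex set. The best response is continuous on all of this set, including the strategies for which the gain from search is infinite. Hence Schauder's theorem applies directly on the whole line.

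Section \ref{sec:results} contains the precise statements. Section \ref{sec:kpp} treats the KPP equation for a given strategy, and Section \ref{sec:mfg} the coupled system. The counterexamples are in Section \ref{sec:ex}.

\section{Assumptions and main results}\label{sec:results}

Throughout the paper we assume that
\begin{gather}
\alpha\in C^0([0,1]),\qquad\alpha\ge0,\qquad\alpha(0)<\ba:=\max\alpha,\label{A1}\\
\psi(1)<+\infty,\label{A2}\\
\kappa>0,\quad\text{or}\quad J(\R)=+\infty,\quad\text{or}\quad\int_\R ye^yJ(dy)>0.\label{A3}
\end{gather}
If $\alpha(0)=\ba$, nobody spends time searching. If \eqref{A2} fails, expected production is infinite. Condition \eqref{A3} excludes only the compound Poisson processes with drift for which $\int ye^yJ(dy)\le0$, among them the model without noise.

We write $\psi'(1)\in(-\infty,+\infty]$ for the right derivative, and set
\[
I_0:=\psi'(1)-\psi(1).
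\]
If $\psi$ is finite somewhere beyond $1$, then $I_0=\kappa^2+\int(ye^y-e^y+1)J(dy)$. For $I>0$ and $c\ge\cm(I)$, we denote by $\Lambda(I,c)$ the smallest positive zero (see Lemma \ref{lem:psi}) of
\[
\Gamma(\lambda):=\psi(\lambda)-c\lambda+I .
\]

\subsection{Balanced growth paths and traveling waves}

\begin{definition}\label{def:BGP}
A BGP with growth rate $c\in\R$ is a triple $(\vp,\nu,\sigma)$ such that:
\begin{itemize}
\item $\vp$ is a probability measure without atoms, and $\int e^xd\vp<\infty$;
\item $\nu$ is nonnegative, nondecreasing and locally Lipschitz, and $e^{-x}\nu'\in L^\infty(\R)$;
\item \eqref{ansatz} solves \eqref{system} in the sense of distributions, and $s^*$ is a maximizer at every point.
\end{itemize}
\end{definition}

The distribution $\cL\nu$ is well defined by \eqref{A2}. In the setting of \cite{PR}, these solutions are classical by elliptic regularity.

For $B\ge0$, let $\hat s(B)$ be the smallest maximizer in
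\[
H(B):=\max_{s\in[0,1]}\{1-s+\alpha(s)B\}.
\]
Any maximizer $s$ satisfies $\alpha(s)>\alpha(s')$ for all $s'<s$. Replacing $\alpha(s)$ by $\max_{[0,s]}\alpha$ therefore changes neither $H$, nor the maximizers, nor the values of $\alpha$ at them. So \emph{we assume from now on that $\alpha$ is nondecreasing}.

If $s_1,s_2$ are maximizers for $B_1<B_2$, adding the two optimality inequalities gives $\alpha(s_1)\le\alpha(s_2)$, whence $s_1\le s_2$. Thus $\hat s$ is nondecreasing, and off a countable set it is continuous and is the only maximizer. Moreover $\hat s(0^+)=\hat s(0)=0$, and $\bar s:=\hat s(+\infty)$ satisfies $\alpha(\bar s)=\ba$.

The rank of an agent at $x$ is $w(x):=\vp((x,\infty))$. A \emph{policy} is a nondecreasing function $\pi:(0,1)\to[0,1]$ of the rank. Policies form a compact convex subset $\cP$ of $L^1(0,1)$. If $\pi_n\to\pi$ in $\cP$ and $u_n$ tends to a continuity point $u$ of $\pi$, then $\pi_n(u_n)\to\pi(u)$. We set
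\[
R_\pi(u):=\int_u^1\alpha(\pi(r))\,dr,\qquad I=I(\pi):=R_\pi(0).
\]
A \emph{front} for $(c,\pi)$ is a continuous nonincreasing distributional solution of
\begin{equation}\label{front}
\cL^*w+cw'+wR_\pi(w)=0,\qquad w(-\infty)=1,\quad w(+\infty)=0 .
\end{equation}

As in \cite{PR}, we use $z=e^{-x}\nu'$ as the second unknown. For $\rho>\psi(1)$, a \emph{traveling wave} is a triple $(c,\pi,w)$ with the following properties. First, $w$ is a front and $e^xw\in L^1(\R)$. Second, if $\sigma:=\pi\circ w$ and $z$ is the bounded solution of
\begin{equation}\label{zeq}
(\rho-c)p+cp'-\cL p+\alpha(\sigma)wp=(1-\sigma)e^x,\qquad p=e^xz
\end{equation}
(see \eqref{FK} below), then, off a countable set,
\begin{equation}\label{Beq}
\sigma=\hat s(B),\qquad\text{where}\quad B(x):=e^{-x}\int_x^{\infty}e^yz(y)w(y)\,dy .
\end{equation}
The wave is called critical if $c=\cm(I(\pi))$. Proposition \ref{pro:equiv} identifies BGPs with the traveling waves for which $c<\rho$.

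\subsection{Statement of the main results}

When $\ba>I_0$, we define three speeds $\underline c<\hat c<\bar c$ by
\[
\underline c:=\cm\big(\max\{\alpha(0),I_0\}\big),\qquad\hat c:=\cm(\ba),\qquad\bar c:=\ba+\psi(1).
\]
If $\alpha(0)\le I_0$, then $\underline c=\psi'(1)$.

\begin{theorem}\label{main}
Assume \eqref{A1}--\eqref{A3}.
\begin{enumerate}[$(i)$]
\item If there is a BGP with growth rate $c$, then
\[
\ba>I_0,\qquad\underline c<c<\bar c,\qquad c<\rho .
\]
Moreover $c\ge\cm(I)$ and, for $\lambda>0$, the moment $\int e^{\lambda x}d\vp$ is finite if and only if $\lambda<\Lambda(I,c)$.
\end{enumerate}
Suppose conversely that $\ba>I_0$. Then there is $\rho_*<\hat c$ such that the following hold.
\begin{enumerate}[$(i)$]\setcounter{enumi}{1}
\item For every $\rho>\rho_*$ there is a critical BGP. The critical growth rates form a compact subset of $(\underline c,\hat c)$, whose maximum we call $c_*(\rho)$.
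\item For every $\rho>\rho_*$, each $c\in[c_*(\rho),\min\{\rho,\bar c\})$ is the growth rate of a BGP.
\item The bounds in $(i)$ are optimal. We have $c_*(\rho)\to\underline c$ as $\rho\to\infty$, so that $c$ is a growth rate for some $\rho$ if and only if $\underline c<c<\bar c$. Also, for every $r>0$ there is a discount rate $\rho$ admitting a critical BGP with $c=\rho-r$.
\end{enumerate}
\end{theorem}

\begin{remark}
In the setting of \cite{PR} we have $I_0=\kappa^2$, $\underline c=2\kappa^2$, $\hat c=2\kappa\sqrt{\alpha(1)}$ and $\bar c=\alpha(1)+\kappa^2$. So Theorem \ref{main} contains the main theorem of \cite{PR}, and adds to it the growth rates in $(c_*(\rho),\hat c)$. For a quality ladder with steps $\ell>0$ arriving at rate $\delta$, the condition for balanced growth reads $\ba>\delta(\ell e^\ell-e^\ell+1)$.
\end{remark}

One would like to add that the critical growth rate is unique, and that $(iii)$ lists all growth rates. Both statements are false.

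\begin{theorem}\label{thm:ex}
Let $\cL g=\kappa^2g''+g(x-\ell)-g(x)$.
\begin{enumerate}[$(i)$]
\item Let $\kappa=\e$, $e^\ell=\e^{-3}$, $\rho=10^6\e^{-2}$ and $\alpha(s)=3s+\e s^\e$. For all small $\e>0$ there is a critical BGP with $c\le21\e^2$, there is another one with $c>\frac12\e^{3/2}$, and there is no BGP with $c\in[\e^{9/5},\frac12\e^{3/2}]$.
\item Let $e^\ell=100$, $\rho=10$ and $\alpha(s)=\frac1{200}+2s$. The number of critical growth rates tends to infinity as $\kappa\to0^+$.
\end{enumerate}
\end{theorem}

\begin{remark}
The technology in Theorem \ref{thm:ex}$(i)$ is strictly concave and satisfies \eqref{PRhyp}. The jumps are thus the only departure from \cite{PR}. Heuristically, they split the population into clusters at distance $\ell$ from each other. If the second cluster searches, the leading cluster is large, and this makes search worthwhile. If it does not, the leading cluster is too small to be worth looking for.

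The threshold $\rho_*$ is not explicit. We make no claim here about uniqueness when there are no downward jumps.
\end{remark}

\section{The KPP equation for a given policy}\label{sec:kpp}

Fronts for monotone convolution equations are classical \cite{D,DK,W}, and for L\'evy generators we refer to \cite{GJ}. The barriers and the ratio argument used below come from this literature. We give proofs because we need estimates that are locally uniform in $(c,\pi)$, up to the minimal speed and with no further moment condition.

\subsection{Preliminary toolbox}

Fix $\mu:=\ba+1$ and an exponential time $\tau$ of rate $\mu$, independent of $\xi$. Set $Z:=\xi_\tau-c\tau$.

\begin{lemma}\label{lem:psi}
$(a)$ For $I>0$ the infimum in \eqref{crit} is attained, and $\cm$ is continuous and increasing. For $c\ge\cm(I)$, the zero $\Lambda(I,c)$ exists and
\begin{equation}\label{L>1}
\Lambda(I,c)>1\iff\psi'(1)<c<I+\psi(1).
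\end{equation}
$(b)$ If $I_0<\infty$, then $I_0>0$, $\cm(I_0)=\psi'(1)$, and $\psi'(1)<\cm(I)<I+\psi(1)$ for $I>I_0$.

\noindent$(c)$ If $c\ge\psi'(1)$, then $Z$ has no atoms and $\PP(Z<0)>0$.
\end{lemma}

\begin{proof}
The function $\psi$ is lower semicontinuous on $[0,\infty)$ and vanishes at $0$. Where it is finite, it is continuous and strictly convex. Recall that $\xi_t$ has no atoms for $t>0$ if $\kappa>0$ or $J(\R)=\infty$ \cite[Theorem 27.4]{Sato}.

The quotient in \eqref{crit} tends to $+\infty$ as $\lambda\to0$, and to $d:=\operatorname{ess\,sup}\xi_1$ as $\lambda\to\infty$. If $d<\infty$, then $\kappa=0$ and there are no upward jumps, so $J(\R)=\infty$ by \eqref{A3}. Then $\psi(\lambda)-d\lambda\to\log\PP(\xi_1=d)=-\infty$, and the quotient takes values below $d$. Hence the infimum is attained in all cases. It follows that $\cm$ is increasing, and it is continuous because it is concave. The rest of $(a)$ and $(b)$ follows from the strict convexity of $\Gamma$.

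For $(c)$, note that $c>\psi(1)$ gives $\E e^Z=\mu/(\mu+c-\psi(1))<1$. It remains to exclude atoms when $\kappa=0$ and $J$ is finite. In that case $\xi_t-ct$ is the sum of a compound Poisson process and a drift, and the drift is negative by \eqref{A3}. The atoms of the first term lie in a countable set independent of $t$. So, for each $y$, $\PP(\xi_t-ct=y)=0$ for all but countably many $t$.
\end{proof}

We use the following standard fact, obtained by mollifying and applying Dynkin's formula. If $M$ generates a L\'evy process $Y$, $q>0$ and $u,h\in L^\infty(\R)$, then
\begin{equation}\label{res}
(q-M)u=h\ \text{ in }\mathcal D'\iff u(x)=\int_0^\infty e^{-qt}\,\E h(x+Y_t)\,dt\ \text{ a.e.}
\end{equation}
Hence the equation in \eqref{front} is equivalent to
\[
w=Tw,\qquad Tw(x):=\E\,g(w(x-Z)),\qquad g(u):=u+\frac{uR_\pi(u)}\mu .
\]
The function $g$ is an increasing bijection of $[0,1]$, it depends continuously on $\pi$ in the uniform norm, and $g(u)/u$ is nonincreasing. With $m:=1+I/\mu$, we have
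\begin{equation}\label{gb}
mu-u^2\le g(u)\le mu .
\end{equation}
If $I>0$, the only fixed points of $g$ are $0$ and $1$, because $\alpha\circ\pi$ is nondecreasing. The operator $T$ preserves order, commutes with translations, and satisfies $T(tw)\ge t\,Tw$ for $t\in[0,1]$. Finally, the convex function
\begin{equation}\label{F}
F(\lambda):=\log\big(m\,\E e^{\lambda Z}\big)=\log\frac{\mu+I}{(\mu+I-\Gamma(\lambda))^+}\in(-\infty,+\infty]
\end{equation}
has the same sign as $\Gamma$.

\subsection{Decay estimates}

For a front $w$ and $\lambda>0$, we write $W(\lambda):=\int_\R e^{\lambda x}w\,dx$.

\begin{proposition}\label{pro:decay}
Let $w$ be a front for $(c,\pi)$. If $W(\lambda)<\infty$, then $\psi(\lambda)<\infty$ and
\begin{equation}\label{moment}
\Gamma(\lambda)W(\lambda)=\int_\R e^{\lambda x}w\,\big(I-R_\pi(w)\big)\,dx .
\end{equation}
If $I>0$, the following also hold.
\begin{enumerate}[$(a)$]
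\item $c\ge\cm(I)$, and $W(\lambda)<\infty$ if and only if $\lambda<\Lambda:=\Lambda(I,c)$.
\item For each $\lambda\in(0,\Lambda)$ there are $h,\delta>0$ such that every front $\tilde w$ with parameters close enough to $(c,\pi)$ satisfies $\tilde w(x+h)\le e^{-\lambda h}\tilde w(x)$ whenever $\tilde w(x)\le\delta$.
\item If $c\ge\psi'(1)$, then $w$ is strictly decreasing.
\end{enumerate}
\end{proposition}

\begin{proof}
Tonelli's theorem gives $W(\lambda)=\E e^{\lambda Z}\int e^{\lambda x}g(w)\,dx$. Together with \eqref{F}, this proves the first statement.

Let now $I>0$, and let $S_n$ be a sum of $n$ independent copies of $Z$. For a half-line $E\subset(-\infty,h]$, put $Q_n(\delta,E):=\delta^{-1}T^n(\delta\one_E)(0)$. Since $w(x+\cdot)\ge w(x+h)\one_E$, the properties of $T$ yield
\begin{equation}\label{Q}
w(x)\ge Q_n(\delta,E)\,w(x+h)\qquad\text{whenever }w(x+h)\le\delta .
\end{equation}
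By \eqref{gb}, $Q_n(\delta,E)\to m^n\PP(-S_n\in E)$ as $\delta\to0$. Cram\'er's theorem on half-lines, which requires no moment assumption \cite{CP}, states that
\begin{equation}\label{Cramer}
\lim_{n\to\infty}\frac1n\log\big(m^n\PP(-S_n\le n\beta)\big)=\inf_{\theta\ge0}\big(F(\theta)+\theta\beta\big)\qquad\forall\beta\in\R .
\end{equation}

Suppose that $c<\cm(I)$. Then $\Gamma(\theta)\ge(\cm(I)-c)\theta$ and $\Gamma(0^+)=I$, so $\inf_{\theta\ge0}F(\theta)>0$. Taking $\beta=h=0$ and $E=(-\infty,0]$, we find $n,\delta$ with $Q_n(\delta,E)>1$. This contradicts \eqref{Q} at a point where $w=\delta$. Hence $c\ge\cm(I)$.

Let $\lambda\in(0,\Lambda)$. As $F(\lambda)>0=F(\Lambda)$, the number $\beta:=-F'(\lambda)$ is positive, and the infimum in \eqref{Cramer} equals $F(\lambda)+\lambda\beta>\lambda\beta$. Take $n$ large, $h=n\beta+1$, $E=(-\infty,h)$, and then $\delta$ small. We obtain $Q_n(\delta,E)>e^{\lambda h}$. Since $E$ is open, Fatou's lemma and induction on $k$ show that $T^k(\delta\one_E)(x)$ is lower semicontinuous in $(c,\pi,x)$. The inequality $Q_n(\delta,E)>e^{\lambda h}$ therefore persists near $(c,\pi)$, and \eqref{Q} gives $(b)$.

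By $(b)$, $W$ is finite on $(0,\Lambda)$. On the other hand $W(\Lambda)=\infty$, because the right-hand side of \eqref{moment} is positive. This completes the proof of $(a)$.

For $(c)$, suppose that $w$ is constant on $[x_1,x_2]$, with $x_1<x_2$. Since $g$ is increasing, the equation $w=Tw$ shows that $w$ is constant on $[x_1,x_2]-y$ for every $y$ in the support of $Z$. The same then holds for every finite sum of such $y$. The support contains $0$. By Lemma \ref{lem:psi}$(c)$, this point is not isolated in it, and it also contains a negative number. So the sums include negative numbers arbitrarily close to $0$. Hence $w$ is constant on $[x_1,\infty)$, that is, it vanishes there. This contradicts $W(\Lambda)=\infty$.
\end{proof}

\subsection{Construction of the fronts}

We call $(c,\pi,w)$ \emph{admissible} if $c\ge\psi'(1)$, $I(\pi)>0$ and $w$ is a front for $(c,\pi)$. Convergence of triples is understood in $\R\times\cP\times L^\infty(\R)$.

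\begin{lemma}\label{lem:stab}
Let $(c_n,\pi_n,w_n)$ be admissible. Suppose that $(c_n,\pi_n)\to(c,\pi)$ with $I(\pi)>0$, and that $w_n(x_0)$ stays in a compact subset of $(0,1)$ for some $x_0$. Then a subsequence converges to an admissible triple $(c,\pi,w)$. Along it, for each $\lambda\in(0,\Lambda(I,c))$, there is $C$ such that $w_n\le Ce^{-\lambda x}$ for all large $n$.
\end{lemma}

\begin{proof}
By Helly's theorem, a subsequence of $w_n$ converges pointwise to a nonincreasing function $w$. As $Z$ has no atoms, $x-Z$ is almost surely a continuity point of $w$. It follows that $w=Tw$ and that $w$ is continuous. The limits $w(\pm\infty)$ are fixed points of $g$, and $0<w(x_0)<1$. So $w$ is a front, and the convergence is uniform by monotonicity. The last statement follows from Proposition \ref{pro:decay}$(b)$.
\end{proof}

\begin{proposition}\label{pro:front}
Let $I(\pi)>0$, $c\ge\psi'(1)$ and $c>\cm(I)$. There is a unique front $w_{c,\pi}$ such that $e^{\Lambda x}w_{c,\pi}(x)\to1$ as $x\to+\infty$. It depends continuously on $(c,\pi)$.
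\end{proposition}

\begin{proof}
Since $c>\cm(I)$, there is $\theta\in(\Lambda,2\Lambda)$ with $\Gamma(\theta)<0$, that is, $m\E e^{\theta Z}<1$. For $C\ge1$ set
\[
\overline w:=\min\{1,e^{-\Lambda x}\},\qquad\underline w:=(e^{-\Lambda x}-Ce^{-\theta x})^+ .
\]
We have $\underline w^2\le\overline w^2\le e^{-\theta x}$. Thus \eqref{gb} gives $T\overline w\le\overline w$ and
\[
T\underline w\ge e^{-\Lambda x}-(mC+1)\,\E e^{\theta Z}\,e^{-\theta x}.
\]
So $T\underline w\ge\underline w$ for large $C$. The sequence $T^n\overline w$ decreases to a nonincreasing fixed point lying between $\underline w$ and $\overline w$. As in the previous proof, it is a front.

Let $w_1,w_2$ be two fronts with the stated behavior, and suppose that $k:=\sup w_1/w_2>1$. The ratio tends to $1$ at $\pm\infty$, so it has a largest maximum point $\bar x$. We have $g(w_1)\le\max\{1,w_1/w_2\}\,g(w_2)\le kg(w_2)$, and the last inequality is strict on $(\bar x,\infty)$. Since $\PP(Z<0)>0$, this gives $w_1(\bar x)<kw_2(\bar x)$, a contradiction. Exchanging $w_1$ and $w_2$ proves uniqueness.

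Finally, $\Lambda$ is continuous in $(c,\pi)$, because $\Gamma$ changes sign there. The same $\theta$ and $C$ work for all nearby parameters. Continuity of $w_{c,\pi}$ then follows from Lemma \ref{lem:stab} and uniqueness.
\end{proof}

\section{Traveling waves for the mean-field game system}\label{sec:mfg}

Theorem \ref{main} will be deduced from the following result.

\begin{theorem}\label{thm:waves}
Let $\rho>\psi(1)$.
\begin{enumerate}[$(i)$]
\item Every traveling wave is admissible and satisfies
\[
\max\{\alpha(0),I_0\}<I<\ba,\qquad\psi'(1)<\cm(I)\le c<I+\psi(1).
\]
\item If $\ba>I_0$, then for every $c_0\in[\psi'(1),\bar c)$ there is a traveling wave with
\[
c=\max\{c_0,\cm(I)\}.
\]
The same is true if, instead of $\rho$, one prescribes the difference $\rho-c=r>0$.
\end{enumerate}
\end{theorem}

\subsection{Preliminary properties and necessary conditions}

Let $(c,\pi,w)$ be admissible, $\sigma=\pi\circ w$ and $\rho>\psi(1)$. Let $\tilde\PP$ be the law with density $e^{\xi_t-\psi(1)t}$ with respect to $\PP$ up to time $t$. Under $\tilde\PP$, the process $\xi_t-ct$ is again a L\'evy process. If $M$ is its generator, \eqref{zeq} reads
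\[
\big(\rho-\psi(1)+\alpha(\sigma)w-M\big)z=1-\sigma .
\]
Apply \eqref{res} with $q=\rho-\psi(1)+\ba$. By the contraction principle there is a unique bounded solution. It is given by the Feynman--Kac formula
\begin{equation}\label{FK}
z(x)=\tilde\E\int_0^\infty\big(1-\sigma(X_t)\big)\exp\Big(-(\rho-\psi(1))t-\int_0^t(\alpha(\sigma)w)(X_{t'})\,dt'\Big)dt,
\end{equation}
where $X_t:=x+\xi_t-ct$. In particular
\begin{equation}\label{zb}
0\le z\le\frac1{\rho-\psi(1)},\qquad z(+\infty)=\frac{1-\pi(0^+)}{\rho-\psi(1)} .
\end{equation}
Define $B$ as in \eqref{Beq}, allowing the value $+\infty$. The \emph{best response} to the triple is the policy
\[
\Phi(u):=\hat s\big(B(w^{-1}(u))\big),\qquad u\in(0,1).
\]
An admissible triple is a traveling wave if and only if $\Lambda(I,c)>1$ and $\Phi=\pi$ in $\cP$.

\begin{proof}[Proof of Theorem \ref{thm:waves}$(i)$]
Let $w$ be a front with $W(1)<\infty$. If $I=0$, then \eqref{moment} gives $\psi(\lambda)=c\lambda$ on $(0,1]$, contrary to strict convexity. So $I>0$. Proposition \ref{pro:decay} and \eqref{L>1} now give $c\ge\cm(I)$ and $\psi'(1)<c<I+\psi(1)$. Hence the triple is admissible, $I>I_0$, and $\cm(I)>\psi'(1)$.

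For a traveling wave we have $B(+\infty)=0$, so $\pi(0^+)=0$. Then $z(+\infty)>0$ by \eqref{zb}, whence $B(-\infty)=+\infty$ and $\pi(1^-)=\bar s$. This shows that $\alpha(0)<I<\ba$.
\end{proof}

The next lemma is the key point. The best response remains continuous where the mean productivity becomes infinite.

\begin{lemma}\label{lem:Phi}
Let admissible triples $(c_n,\pi_n,w_n)$ converge to an admissible triple $(c,\pi,w)$, and let $\rho_n\to\rho\in(\psi(1),\infty)$. Assume that $c<\bar c$. Then $B_n(w_n^{-1}(u))\to B(w^{-1}(u))$ in $[0,+\infty]$ for all $u\in(0,1)$, and $\Phi_n\to\Phi$ in $\cP$. Moreover,
\begin{equation}\label{infinite}
\Lambda(I,c)\le1\quad\Longrightarrow\quad I<\ba\ \text{ and }\ \Phi\equiv\bar s .
\end{equation}
Consequently, every admissible triple with $c<\bar c$ and $\Phi=\pi$ is a traveling wave.
\end{lemma}

\begin{proof}
Since $w$ is injective, there is a countable set $N$ such that $\sigma_n(y_n)\to\sigma(y)$ whenever $y_n\to y\notin N$. By Lemma \ref{lem:psi}$(c)$, almost surely $X_t\notin N$ for almost every $t$, and this remains true under $\tilde\PP$. Dominated convergence in \eqref{FK} gives $z_n\to z$ pointwise. We also have $w_n^{-1}(u)\to w^{-1}(u)$.

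If $\Lambda(I,c)>1$, the convergence of $B_n(w_n^{-1}(u))$ follows from the exponential bound in Lemma \ref{lem:stab}. The function $B$ is strictly decreasing where it is positive, and $\hat s$ is continuous at $0$. So $B(w^{-1}(u))$ is a continuity point of $\hat s$ for all but countably many $u$, and $\Phi_n\to\Phi$.

Let $\Lambda(I,c)\le1$. We may assume $\ba>I_0$, since $\psi'(1)\le c<\bar c$. If $I=\ba$, we would have $\psi'(1)<\hat c\le c<I+\psi(1)$, contradicting \eqref{L>1}. So $I<\ba$, which implies $\pi(0^+)<1$ and $z(+\infty)>0$. Since $W(1)=\infty$, we get $B\equiv+\infty$ and $\Phi\equiv\bar s$. By Fatou's lemma $B_n(w_n^{-1}(u))\to+\infty$, so that $\Phi_n\to\bar s$.

The last statement follows from \eqref{infinite}, because $I(\bar s)=\ba$.
\end{proof}

\begin{lemma}\label{lem:closed}
Consider traveling waves with discount rates $\rho_n\to\rho\in(\psi(1),\infty)$ and speeds $c_n\to c<\bar c$. Up to translations, a subsequence converges to a traveling wave with discount rate $\rho$.
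\end{lemma}

\begin{proof}
Translate so that $w_n(0)=1/2$. As $\cP$ is compact and $I(\pi_n)>I_0>0$, Lemma \ref{lem:stab} provides an admissible limit. Lemma \ref{lem:Phi} shows that it satisfies $\Phi=\pi$ and is a traveling wave.
\end{proof}

\subsection{Critical and supercritical waves}\label{sec:fix}

\begin{proof}[Proof of Theorem \ref{thm:waves}$(ii)$]
Take $0<\eta<\bar c-\max\{c_0,\hat c\}$, and set
\[
\gamma(I):=\max\{c_0,\cm(I)\}+\eta<\bar c,\qquad I\in[I_0,\ba].
\]
We define a map $\cT:\cP\to\cP$ as follows. If $I(\pi)\le I_0$, let $\cT\pi\equiv\bar s$. If $I(\pi)\ge I_0$, let $c=\gamma(I(\pi))$ and let $\cT\pi$ be the best response to $(c,\pi,w_{c,\pi})$. When $r$ is prescribed, we compute it with $\rho=c+r$.

If $I(\pi)=I_0$, then $\Lambda\le1$ by \eqref{L>1}, so the two definitions agree by \eqref{infinite}. Proposition \ref{pro:front} and Lemma \ref{lem:Phi} show that $\cT$ is continuous. By Schauder's theorem it has a fixed point $\pi$. Since $I(\bar s)=\ba>I_0$, necessarily $I(\pi)>I_0$. By Lemma \ref{lem:Phi}, we have found a traveling wave with speed $\gamma(I(\pi))$. We conclude by letting $\eta\to0$ and using Lemma \ref{lem:closed}.
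\end{proof}

\subsection{From traveling waves to balanced growth paths}

The following proposition adapts an argument of \cite{PR} to our setting.

\begin{proposition}\label{pro:equiv}
If $(\vp,\nu,\sigma)$ is a BGP with growth rate $c$, then $\rho>c>\psi(1)$, and $w(x)=\vp((x,\infty))$ is the profile of a traveling wave with the same $c$ and $I$. Conversely, every traveling wave with $c<\rho$ arises in this way.
\end{proposition}

\begin{proof}
We first rewrite the two equations for profiles with the regularity of Definition \ref{def:BGP}. Put $R(x):=\int_{-\infty}^x\alpha(\sigma)d\vp$. Both $w$ and $R$ are continuous and of bounded variation. The equation for $f$ therefore says that the distribution $\cL^*w+cw'+wR$ has zero derivative. This distribution tends to $0$ when the test function is translated to $-\infty$. So the equation for $f$ is equivalent to $\cL^*w+cw'+wR=0$.

Let $z=e^{-x}\nu'$. By Fubini's theorem, the equation for $v$ reads
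\[
(\rho-c)\nu+c\nu'-\cL\nu=e^xH(B).
\]
The right-hand side is locally Lipschitz. By the envelope theorem, its derivative is $(1-\sigma)e^x-\alpha(\sigma)w\nu'$ almost everywhere. Comparing the derivatives of the two sides, and their limits at $-\infty$, we see that the equation is equivalent to \eqref{zeq} together with
\begin{equation}\label{K}
(\rho-c)\,\nu(-\infty)=\ba\int_\R e^xzw\,dx .
\end{equation}

Consider a BGP. The function $B$ is nonincreasing, and strictly decreasing where positive. Hence $\sigma$ is nonincreasing and \eqref{Beq} holds. Composing $\sigma$ with a right inverse of $w$ gives a policy $\pi$ with $R=R_\pi(w)$. So $w$ is a front with $W(1)<\infty$. By the first paragraph of the proof of Theorem \ref{thm:waves}$(i)$, the triple is admissible. In particular $c>\psi(1)$, $w$ is positive and strictly decreasing, and $\sigma=\pi\circ w$. If $z=0$ a.e., then $\sigma\equiv0$, contradicting \eqref{zeq}. So \eqref{K} gives $\rho>c$, and $(c,\pi,w)$ is a traveling wave.

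Conversely, given a wave with $c<\rho$, take $\vp=-dw$, $\sigma=\hat s(B)$ and $\nu'=e^xz$, with $\nu(-\infty)\ge0$ determined by \eqref{K}. This is a BGP.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(i)$ Combine Proposition \ref{pro:equiv}, Theorem \ref{thm:waves}$(i)$ and Proposition \ref{pro:decay}$(a)$, noting that $\int e^{\lambda x}d\vp=\lambda W(\lambda)$.

$(ii)$ Let $\rho>\psi(1)$ and take $c_0=\psi'(1)$ in Theorem \ref{thm:waves}$(ii)$. The resulting wave is critical. By Theorem \ref{thm:waves}$(i)$ and Lemma \ref{lem:closed}, the speeds of critical waves form a compact subset of $(\underline c,\hat c)$.

Let $\rho_*\in[\psi'(1),\hat c]$ be the supremum of the discount rates that admit a critical wave with $c\ge\rho$. If $\rho_*=\hat c$, Lemma \ref{lem:closed} produces a critical wave with speed $\hat c$, which is impossible. So $\rho_*<\hat c$. For $\rho>\rho_*$, every critical wave gives a BGP.

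$(iii)$ Apply Theorem \ref{thm:waves}$(ii)$ with $c_0=c$. If the resulting wave were faster than $c$, it would be critical and faster than $c_*(\rho)$. So its speed is $c<\rho$, and it gives a BGP.

$(iv)$ Take critical waves with $\rho_n\to\infty$ and $w_n(0)=1/2$. By Lemma \ref{lem:stab}, a subsequence converges to an admissible triple with $I\ge\max\{\alpha(0),I_0\}$ and $c=\cm(I)$. If $I>I_0$, then $\Lambda(I,c)>1$, so $e^xw_n$ is bounded in $L^1$ for large $n$. By \eqref{zb}, $B_n\to0$ locally uniformly. Hence $\pi=0$ and $I=\alpha(0)$. In all cases $c=\underline c$. The last statement is Theorem \ref{thm:waves}$(ii)$ with $c_0=\psi'(1)$ and $r$ prescribed.
\end{proof}

\section{Multiple critical paths}\label{sec:ex}

In this section $\psi(\lambda)=\kappa^2\lambda^2+e^{-\ell\lambda}-1$. Fronts are of class $C^2$. Writing $\vp=-w'$, $R=R_\pi(w)$ and $D:=I-1$, we have
\begin{equation}\label{ode}
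\kappa^2\vp'+c\vp=(R-1)w+w(x+\ell),\qquad\Gamma(\lambda)=\kappa^2\lambda^2-c\lambda+D+e^{-\ell\lambda}.
\end{equation}
In particular $\cm(I)\ge2\kappa\sqrt D$ if $D>0$. In both examples, for small $\kappa$, we have $\ba>I_0$, $-1<\psi(1)<0$ and $\bar c<\rho$. So every traveling wave gives a BGP.

\subsection{A gap in the set of growth rates}

\begin{proof}[Proof of Theorem \ref{thm:ex}$(i)$]
Put $K:=10^6$, so that $\rho=K\e e^\ell$. Throughout, $\e$ is small and $o(1)$ refers to $\e\to0$. We have $\psi(1)=-1+\e^2+\e^3$ and $\psi'(1)=(2+o(1))\e^2$. From $\alpha'(s)=3+\e^2s^{\e-1}$ we get
\begin{equation}\label{shat}
\hat s(1/3)=1,\qquad\hat s(1/6)\le\e^2/3,\qquad\hat s(\e^7)\ge\e^{18}.
\end{equation}

\emph{Step 1. A priori estimates.} Consider an admissible triple such that
\begin{equation}\label{quasi}
\Lambda(I,c)>1,\qquad c\le\e^{3/2},\qquad\pi=\zeta\Phi\ \text{ for some }\zeta\in[1/4,1].
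\end{equation}
Then $\pi(0^+)=0$, so $B$ decreases continuously from $+\infty$ to $0$. Translate so that $B(0)=1/6$. By \eqref{shat}, $\sigma\le\e^2/3$ and $\alpha(\sigma)\le2\e$ on $(0,\infty)$. Hence
\begin{equation}\label{E1}
I-R\le2\e w\qquad\text{on }[0,\infty).
\end{equation}

Under $\tilde\PP$, the process $\xi$ has diffusivity $\e^2$, drift $2\e^2$ and jump rate $\e^3$. Since $c=o(\e)$, we have $\tilde\PP(\xi_t-ct>0)\ge\frac12-o(1)$ uniformly for $t\in(0,1]$. The total killing rate in \eqref{FK} is at most $\rho+5$. Therefore $1/(4\rho)\le z\le1/\rho$ on $[0,\infty)$, and $B(0)=1/6$ gives
\begin{equation}\label{E2}
\frac K6\,\e e^\ell\le\int_0^\infty e^xw\,dx\le K\e e^\ell .
\end{equation}

By \eqref{ode}, $\e^2\vp'+c\vp\le4$. If $\vp$ exceeded $4/c$ at some point, it would do so everywhere to the left, which is impossible. So $\vp\le4/c\le4\e^{-2}$. Let $x$ be the point where $w=\e$. Either $x<0$ and $B(x)\ge1/6$, or
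\[
B(x)\ge\frac1{4\rho}\int_x^\infty w\ge\frac{\e^4}{32\rho}\ge\e^7 .
\]
By \eqref{shat}, $\alpha(\pi(u))\ge\e(\e^{18}/4)^\e\ge\e/2$ for $u>\e$. Hence
\begin{equation}\label{E3}
I-R\ge\frac\e2(w-\e)\qquad\text{on }\R .
\end{equation}

Finally, fix a nonnegative $\chi\in C_c^\infty((0,1))$ with integral $1$. Testing \eqref{ode} against translates of $\chi$ and moving all derivatives onto $\chi$, we get, uniformly in $y$,
\begin{equation}\label{E4}
\int_\R\chi(x-y)\big[(R-1)w+w(x+\ell)\big]dx=O(\e^2+c)=o(\e).
\end{equation}

\emph{Step 2. There is no wave with $c\in[\e^{9/5},\frac12\e^{3/2}]$.} Such a wave would satisfy \eqref{quasi} with $\zeta=1$. The bounds $\cm(I)\le c<I+\psi(1)$ give
\begin{equation}\label{Db}
(1-o(1))\,c\le D\le\e/16 .
\end{equation}

Let $L:=200e^2K$. By \eqref{E2} and monotonicity, $w=O(\e)$ on $[\ell-L-3,\infty)$. There, \eqref{E1} gives $R-1\ge D-O(\e^2)\ge(1-o(1))c$, and so $\e^2\vp'+c\vp\ge(1-o(1))cw$. We integrate this inequality on $[x-1,x]$, using that $\vp\ge0$ and that $w$ decreases. We find
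\[
\vp(x)\ge(1-o(1))(1-e^{-c/\e^2})\,w(x)=(1-o(1))\,w(x)\qquad\text{for }x\ge\ell-L-2 .
\]
Hence $e^xw(x)\ge\frac12e^{\ell-2}w(\ell-2)$ on $[\ell-L-2,\ell-2]$. Using \eqref{E2} again,
\[
w(\ell-2)\le2e^2K\e/L=\e/100 .
\]

On $(-\infty,-1]$ we have $B\ge e/6>1/3$, so $\sigma=1$ there. Thus $I\ge3(1-w(-1))$, which gives $w(-1)\ge1/2$. Apply \eqref{E4} with $y=-2$. As $R$ is nondecreasing and $w\ge1/2$ on $(-2,-1)$, we obtain $R(-1)\ge1-\e/40$. Then \eqref{E3} at $x=-1$ yields
\[
D\ge-\frac\e{40}+\frac\e2\Big(\frac12-\e\Big)>\frac\e5,
\]
contradicting \eqref{Db}.

\emph{Step 3. The fast critical wave.} Apply Theorem \ref{thm:waves}$(ii)$ with $c_0=\frac12\e^{3/2}$. By Step 2, the wave obtained does not have speed $c_0$. So it is critical and faster than $c_0$.

\emph{Step 4. The slow critical wave.} Let $\cT$ be the map of Section \ref{sec:fix}, with $c_0=\psi'(1)$ and $\eta\le\e^3$. The set $U:=\{\pi\in\cP:I(\pi)<1+100\e^2\}$ is open in $\cP$ and contains $0$. By the Leray--Schauder alternative \cite{GD}, either $\cT$ has a fixed point in $\overline U$, or $\pi=\zeta\,\cT\pi$ for some $\pi\in\partial U$ and $\zeta\in(0,1)$.

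Suppose that the second case occurs. Then $D=100\e^2$ and $c=\gamma(I)=(20+o(1))\e^2$. So $\Gamma(\lambda)=\big((10-\lambda)^2+o(1)\big)\e^2$ on $[1,2]$, and $\Lambda>2$. Moreover $1<I\le3\zeta+\e$. Hence \eqref{quasi} holds and Step 1 applies.

Let $x_1$ be a point where $I-R=32\e^2$. If $x_1>\ell+1$, then \eqref{E1} gives $w(x_1)\ge16\e$, and so $(R-1)w+w(x+\ell)\ge14\e$ on $(0,1)$. This contradicts \eqref{E4}. Hence $x_1\le\ell+1$.

The identity \eqref{moment} with $\lambda=1$ and $\lambda=2$ gives
\begin{gather}
\int_\R e^xw\,(I-R)\,dx\le82\e^2W(1),\label{m1}\\
63\e^2W(2)\le\int_\R e^{2x}w\,(I-R)\,dx\le82\e^2e^{x_1}W(1)+32\e^2W(2),\notag
\end{gather}
where the last integral has been split at $x_1$. Thus $W(2)\le3e^{x_1}W(1)$, so the region $\{x\ge x_1+3\}$ carries at most one quarter of $W(1)$. By \eqref{E3} and \eqref{m1}, the region $\{w\ge400\e\}$ carries at most one half of it. Consequently
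\[
W(1)\le4\cdot400\,\e\,e^{x_1+3}\le1600\,e^4\,\e e^\ell<\frac K6\,\e e^\ell,
\]
which contradicts \eqref{E2}.

So $\cT$ has a fixed point in $\overline U$. It is a traveling wave with speed $\cm(I)+\eta\le21\e^2$. Letting $\eta\to0$, Lemma \ref{lem:closed} gives a critical wave with $c\le21\e^2$.
\end{proof}

\subsection{Arbitrarily many critical growth rates}

\begin{proof}[Proof of Theorem \ref{thm:ex}$(ii)$]
Put $\delta:=1/200$ and $\vt_\infty:=(1+\delta)/2$. For $\vt\in(\frac12,\vt_\infty)$, consider the policy $\pi=\one_{(\vt,1)}$, for which $D=2(\vt_\infty-\vt)>0$. Let $c=\cm(I)+\eta$, and let $w$ be the translate of $w_{c,\pi}$ with $w(0)=\vt$. As $\kappa,\eta\to0$ we have $c\to0^+$, and eventually $\psi'(1)<0$ and $\Lambda>2$, locally uniformly in $\vt$. Here $\hat s=\one_{(1/2,\infty)}$, so the triple is a traveling wave if $B(0)=1/2$. By Proposition \ref{pro:front} and Lemma \ref{lem:Phi}, $B(0)$ is continuous in $\vt$.

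Fix $\vt$ and let $\kappa,\eta\to0$. Along a subsequence, $w$ converges pointwise to a monotone function $w_0$. By \eqref{ode},
\[
w_0(x+\ell)=G(w_0(x))\ \text{ a.e.},\qquad G(u):=u(1-R_\pi(u)).
\]
The function $G$ is increasing where it is positive, and $G(u)=u(\delta u-D)\le\delta u$ on $[0,\vt]$. Let $u_0=0$, and let $u_{k+1}$ be the positive root of $u(\delta u-D)=u_k$. For a.e.\ $x>0$, the iterates $G^j(w_0(x))$ are nonnegative and tend to $0$. As $G$ is negative just to the right of $0$, they vanish eventually. So $w_0(x)\in\{u_k:k\ge0\}$, and $w_0=0$ for large $x$. On $(0,\ell)$ we have $G(\vt)\le w_0\le\vt$ a.e., provided $G(\vt)>0$. It follows that
\[
\text{if }0<G(\vt)<u_k<\vt,\quad\text{then }w_0=u_k\text{ on }(0,\ell).
\]

Suppose that $u_k=1/2$ for some $k$. Under $\tilde\PP$ jumps occur at rate $1/100$, and the continuous motion vanishes in the limit. Stopping \eqref{FK} at the first jump, we get $\liminf z(x)\ge1/12$ for $x>0$. By Fatou's lemma, $\liminf B(0)\ge99/24>1/2$.

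Suppose instead that $u_k=\delta$ for some $k$. Then $w_0\le\delta^{j+1}$ on $(j\ell,(j+1)\ell)$ for $j\ge0$, so $\int_0^\infty e^xw_0\le\sum_{j\ge1}2^{-j}=1$. For small $\kappa,\eta$ we have $\Gamma(2)\ge D$, and \eqref{moment} gives $DW(2)\le3\int e^{2x}w^2$. Since eventually $w\le D/6$ beyond a fixed point, $W(2)$ stays bounded. Thus $\int_0^\infty e^xw\to\int_0^\infty e^xw_0$. As $z\le1/10$, we conclude that $\limsup B(0)\le1/10<1/2$.

Each $u_k$ is continuous in $\vt$ and tends to $0$ as $\vt\to\vt_\infty$. For fixed $\vt$, we have $u_k\to(1+D)/\delta>1$ as $k\to\infty$. So, given $N$, we can choose $N$ disjoint compact intervals in $(\frac12,\vt_\infty)$, on each of which some $u_k$ goes from $1/2$ at one endpoint to $\delta$ at the other. For all small $\kappa$ and $\eta$, each interval contains a value of $\vt$ with $B(0)=1/2$. Now fix $\kappa$ and let $\eta\to0$. Lemma \ref{lem:closed} gives $N$ critical waves with distinct values of $I$, and hence with distinct speeds.
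\end{proof}

\end{document}
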